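\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Universal instability and lifetime of a light impurity in a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light impurity attracted to a Bose-Einstein condensate forms a polaron that can collapse into a many-body cluster. The onset of this collapse has so far been located with trial wave functions, which cannot establish that a protecting barrier exists. We derive matching lower and upper bounds on the energy landscape of the extended Fr\"ohlich Hamiltonian, for a small impurity-boson mass ratio $M/m$ and scattering lengths far below the Efimov resonance. In an ideal condensate of density $n_0$ the barrier vanishes at $a^{\ast}=-\mathcal C\,(M/m)^{2/3}n_0^{-1/3}$, with $0.364\le\mathcal C\le0.379$, independently of the three-body parameter. At weaker attraction we prove that the polaron lives exponentially long and that its energy differs from the mean-field value by at most one eighth. Interboson repulsion leaves a residual barrier beyond $a^{\ast}$.
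\end{abstract}

\maketitle

A particle that deforms the medium around it can be trapped by its own deformation. This idea of Landau and Pekar \cite{landau,pekar} is the origin of polaron physics, which can now be studied with tunable interactions by placing atoms in a Bose-Einstein condensate (BEC) \cite{experiments,reviews}. A condensate is very compressible, so an attractive impurity may gather many bosons, and the polaron need not be the ground state. Spectral weight below the polaron line has recently been observed, although its origin is unsettled \cite{morgen}.

The stability question is most pressing for light impurities, which efficiently mediate the attraction behind the Efimov effect \cite{efimov,levinsen}. Christianen, Cirac, and Schmidt optimized Gaussian states numerically and found a metastable polaron, separated from large Efimov clusters by an energy barrier \cite{ccs1,ccs2}. Their barrier disappears at a scattering length $a^{\ast}$ that starts at the Efimov resonance $a_-$ and moves to weaker attraction with growing density. They later included interboson repulsion beyond Bogoliubov theory and gave a qualitative analytical model based on a Gaussian wave function \cite{ccs3}. Self-trapping and collapse had also been found in Hartree theory \cite{cucchietti,kalas,bruderer}.

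These descriptions all restrict the wave function, and so bound the energy from above. A barrier, however, is a lower bound: \emph{no} state between polaron and cluster may have a low energy. Any correlation left out of the Ansatz could open a way around it. Lower bounds of Pekar type are known for ground states of polaron models \cite{donsker,liebthomas,mysliwy,correggi}, but the state of interest here is not a ground state.

In this work we determine the barrier without restricting the wave function. We use the Hamiltonian of Ref.~\cite{ccs1} in the limit of a light impurity and a strongly shifted resonance, $|a|\ll|a_-|$. We prove that a constrained Pekar functional gives the exact energy landscape, and we convert the barrier into a bound on the real-time decay.

We find that in an ideal BEC the barrier vanishes at
\begin{equation}\label{eq:main}
a^{\ast}=-\mathcal C\Big(\frac Mm\Big)^{2/3}n_0^{-1/3},\qquad 0.364\le\mathcal C\le0.379 .
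\end{equation}
The exponents are those that dimensional analysis gives for a Hartree state. What we add is that Eq.~\eqref{eq:main} is asymptotically exact for the quantum problem, with all Efimov correlations allowed and the prefactor fixed to $2\%$.

\emph{Model.-} An impurity of mass $M$ moves in a homogeneous BEC of bosons with mass $m$, density $n_0$, and scattering length $a_B\ge0$. We set $\hbar=1$. The impurity-boson contact interaction has a momentum cutoff $\Lambda$, which plays the role of the three-body parameter, $|a_-|\sim\Lambda^{-1}$. Its strength is given by $g^{-1}=\mu_r/(2\pi a)-\mu_r\Lambda/\pi^2$, with $a<0$ and reduced mass $\mu_r$ \cite{ccs2}. We define
\begin{equation}
\epsilon=\frac Mm,\qquad
\ell=\frac{m|g|}{2\pi}=\frac{(1+\epsilon)|a|}{\epsilon\,(1+2|a|\Lambda/\pi)},
\end{equation}
and measure lengths in $\ell$ and energies in $1/(2M\ell^2)$. The remaining parameters are
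\begin{equation}
\nu=\epsilon n_0\ell^3,\qquad \beta=\frac{a_B}{\epsilon\ell},\qquad \lambda=\Lambda\ell .
\end{equation}

In the frame of the impurity \cite{llp} and at zero total momentum, the extended Fr\"ohlich Hamiltonian \cite{frohlich}, Eq.~(2) of Ref.~\cite{ccs1}, becomes
\begin{equation}\label{eq:H}
\begin{aligned}
H&=K+\bm P^2-4\pi:\!B^\dagger B\!:\,,\\
K&=\epsilon\int_{\bm k}\omega_k\, b^\dagger_{\bm k}b_{\bm k},\qquad
\bm P=\int_{\bm k}\bm k\, b^\dagger_{\bm k}b_{\bm k},\\
B&=\sqrt\nu+\sqrt\epsilon\int_{\bm k}\big(u_kb_{\bm k}-v_kb^\dagger_{\bm k}\big).
\end{aligned}
\end{equation}
Here $\int_{\bm k}=\int_{k<\lambda}d^3k/(2\pi)^3$, the colons denote normal ordering, $\omega_k=k\sqrt{k^2+16\pi\nu\beta}$, and $u_k\mp v_k=W_k^{\pm1}$ with $W_k=k/\sqrt{\omega_k}$.

All results refer to the limit
\begin{equation}\label{eq:limit}
\epsilon\to0,\quad\lambda\to\infty,\quad\epsilon\lambda\to0
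\end{equation}
at fixed $\nu>0$ and $\beta\ge0$. In this limit $\epsilon\lambda\simeq|a|\Lambda$, $\beta\simeq a_B/|a|$, and $\nu\simeq n_0|a|^3(m/M)^2$, and the unit of energy is $M/(2m^2a^2)$. The corresponding densities are $(M/m)^2\ll n_0/\Lambda^3\ll m/M$, which includes dilute gases. The letter $C$ denotes constants that stay bounded in the limit.

\emph{Qualitative picture.-} A light impurity adapts quickly to the bosons, which in turn feel only its smeared density. This smeared potential begins to bind bosons when the impurity is compressed to a size of order $\ell$. The compression costs an energy $1/(M\ell^2)$, and the background offers a gain of order $|g|n_0$. The ratio of gain to cost is set by $\nu$, so we expect a critical value of $\nu$.

This argument overlooks compact clusters of size $\Lambda^{-1}$, which need only about $1/(|a|\Lambda)$ bosons. A proof requires a reaction coordinate that detects them too. The number of excitations used in Ref.~\cite{ccs1} is unsuitable, because it diverges in the tail of the polaron cloud when $a_B=0$. We use the energy stored in the cloud, with a cap on the contribution of each boson:
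\begin{equation}\label{eq:Q}
Q=\epsilon\int_{\bm k}f_k\,b^\dagger_{\bm k}b_{\bm k},\qquad f_k=\min(\omega_k,D\lambda),
\end{equation}
where $D$ is a large constant. Creating one boson changes $Q$ by at most $h=D\epsilon\lambda\to0$, whereas a compact cluster has $Q$ of order $D$. Reaching a cluster therefore takes many steps. Note that $Q$ commutes with $K$ and $\bm P$, and that $Q\le K$.

\emph{Exact energy landscape.-} Consider a real, normalized impurity orbital $\psi$ and a complex deformation $\phi$ of the condensate that vanishes at infinity. We assign to $\phi$ the cost
\begin{equation}
q[\phi]=\int d^3R\,\big[|\nabla\phi|^2+16\pi\nu\beta\,(\mathrm{Re}\,\phi)^2\big]
\end{equation}
and define $U(q)=q-F(q)$, where
\begin{equation}\label{eq:F}
F(q)=\sup_{\psi,\;q[\phi]\le q}\int d^3R\,\big[4\pi\psi^2|\sqrt\nu+\phi|^2-|\nabla\psi|^2\big].
\end{equation}

Our first result is that $U$ is the landscape of the quantum problem. Fix $\bar q>0$ and a tolerance $\eta>0$, and choose $D$ large enough. Sufficiently far into the limit \eqref{eq:limit},
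\begin{equation}\label{eq:lower}
\langle H\rangle\ge\langle U(Q)\rangle-\eta
\end{equation}
holds for \emph{every} normalized state in the spectral subspace $Q\le\bar q$. Conversely, take any $q>0$ and any fixed window of $Q$ around it. Sufficiently far into the limit, this window contains a state with
\begin{equation}\label{eq:upper}
\langle H\rangle\le U(q)+\eta .
\end{equation}
Both bounds are proved in Appendices A--C.

To analyze $U$, we write $F=4\pi\nu+\sup(2p+r-y^2)$ with
\begin{equation*}
y=\|\nabla\psi\|_2,\quad p=4\pi\sqrt\nu\!\int\!\psi^2\,\mathrm{Re}\,\phi,\quad r=4\pi\!\int\!\psi^2|\phi|^2 .
\end{equation*}
These quantities obey
\begin{equation}\label{eq:pr}
p\le\sqrt{4\pi\nu c_1qy},\qquad \frac{p^2}{4\pi\nu}\le r\le c_2\,qy .
\end{equation}
The first bound follows from the Cauchy-Schwarz inequality and Pekar's inequality
\begin{equation}
\iint\frac{\psi^2(\bm R)\,\psi^2(\bm R')}{|\bm R-\bm R'|}\le c_1y .
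\end{equation}
The latter has an optimizer \cite{lieb}, and its sharp constant is fixed by the Pekar energy $-c_1^2/4=-0.108513$ \cite{miyake}, so that $c_1=0.6588$. The lower bound on $r$ is Jensen's inequality. The upper bound holds with $c_2=(2/\pi)^{2/3}=0.7400$, as shown in Appendix E.

The functional in Eq.~\eqref{eq:F} is convex in the amplitude of $\phi$. We may therefore take $q[\phi]=q$, and $F$ is nondecreasing and convex in $\sqrt q$. By Eq.~\eqref{eq:pr}, $F$ is also continuous at $q=0$, where it equals $4\pi\nu$, and $F\le C(1+q^2)$.

The clusters appear at large $q$. Take Pekar's optimizer and a purely imaginary $\phi\propto i(-\nabla^2)^{-1}\psi^2$. Jensen's inequality gives $r\ge c_1qy$, and optimizing the size of $\psi$ yields
\begin{equation}\label{eq:cluster}
F(q)\ge4\pi\nu+c_1^2q^2/4 .
\end{equation}
Thus $U\to-\infty$, and the polaron is at best metastable. Convexity further gives $F'\ge[F-4\pi\nu]/(2q)\ge c_1^2q/8$, so $U$ decreases for $q>8/c_1^2$. The barrier in front of the clusters is
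\begin{equation}
\Delta U=\sup_{q\le q'}\,[U(q')-U(q)] .
\end{equation}

\emph{Lifetime of the metastable polaron.-} Suppose that $\Delta U>0$. Then we can choose a point $q_b$ on the barrier and an energy $E$ such that
\begin{equation}
\min_{q\le q_b}U(q)<E<U(q_b).
\end{equation}
Let $\Pi$ project onto the well $Q\le q_b$, and let $H_w$ be $\Pi H\Pi$ acting on the range of $\Pi$. By a polaron state we mean any normalized $\Psi$ composed of energies at most $E$ in the spectrum of $H_w$. Such states exist by Eq.~\eqref{eq:upper}.

For all of them, and for $D$ large enough, the evolution under the full Hamiltonian satisfies
\begin{equation}\label{eq:life}
\big\|(1-\Pi)e^{-iHt}\Psi\big\|\le C\lambda^4\,|t|\,\exp\Big(-\frac{\kappa}{|a|\Lambda}\Big)
\end{equation}
sufficiently far into the limit \eqref{eq:limit}. The constant $\kappa>0$ does not depend on $\epsilon$ or $\lambda$. The proof is in Appendix D. It uses that the barrier is of order $1/h$ steps wide and that Eq.~\eqref{eq:lower} covers every state inside it.

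For example, if $|a|\Lambda=(M/m)^{\alpha}$ with $0<\alpha<1$, the lifetime is at least exponential in $(m/M)^{\alpha}$. The local minimum is thus a long-lived state of the Hamiltonian itself, whatever the number of bosons involved in a decay process.

\emph{Breakdown of the polaron.-} We now locate the point where the barrier is lost in an ideal BEC, $\beta=0$. Substituting $\phi(\bm R)=\sqrt\nu\,\tilde\phi(\sqrt\nu\bm R)$ and $\psi(\bm R)=\nu^{3/4}\tilde\psi(\sqrt\nu\bm R)$ in Eq.~\eqref{eq:F} gives
\begin{equation}
U(q)=-4\pi\nu+\sqrt\nu\,\big[s-\sqrt\nu\,G(s)\big],\qquad s=q/\sqrt\nu ,
\end{equation}
with a function $G$ that contains no parameters. Define
\begin{equation}\label{eq:nustar}
\frac1{\sqrt{\nu^{\ast}}}=\inf_{s<s'}\frac{G(s')-G(s)}{s'-s}.
\end{equation}
Then $\Delta U>0$ exactly when $\nu<\nu^{\ast}$, and $U$ is strictly decreasing for $\nu>\nu^{\ast}$. There is therefore a single sharp threshold, of the form \eqref{eq:main} with $\mathcal C^3=\nu^{\ast}$.

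Bounding $\nu^{\ast}$ requires control of the slope of $F$. For $c=c_1$ or $c_2$ we introduce
\begin{equation}
F_c(q)=4\pi\nu+\max_{y\ge0}\big[2\sqrt{4\pi\nu c_1qy}+cqy-y^2\big].
\end{equation}
The maximum lies at the unique positive root $Y_c(q)$ of
\begin{equation}\label{eq:Y}
2Y_c^2=\sqrt{4\pi\nu c_1qY_c}+cqY_c .
\end{equation}
It follows that $F_c=4\pi\nu+Y_c^2+\sqrt{4\pi\nu c_1qY_c}$ and $F_c'=2Y_c^2/q$. We claim that wherever $F$ is differentiable,
\begin{equation}\label{eq:slopes}
F'_{c_1}(q)\le F'(q)\le F'_{c_2}(q).
\end{equation}

To prove this, consider the closure of the set of triples $(p,r,y)$ attainable at cost $q$. By Eq.~\eqref{eq:pr}, $2p+r-y^2$ has a maximizer in this set. Multiplying $\phi$ by $L$ maps $(p,r,y;q)$ to $(Lp,L^2r,y;L^2q)$. The dilation $\psi\to L^{3/2}\psi(L\bm R)$, $\phi\to L^{1/2}\phi(L\bm R)$ maps it to $(L^{1/2}p,Lr,Ly;q)$. Differentiating both families at $L=1$ shows that the maximizer obeys
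\begin{equation}\label{eq:virial}
qF'(q)=p+r=2y^2 .
\end{equation}
Inserting the upper bounds \eqref{eq:pr} on $p$ and $r$ and comparing with Eq.~\eqref{eq:Y} gives $y\le Y_{c_2}$.

For the other direction, Pekar's optimizer with a real $\phi\propto(-\nabla^2)^{-1}\psi^2$ saturates the bound on $p$ and has $r\ge c_1qy$. Hence $F\ge F_{c_1}$. At the true maximizer, Eq.~\eqref{eq:virial} gives
\begin{equation*}
F-4\pi\nu=y^2+p\le y^2+\sqrt{4\pi\nu c_1qy}.
\end{equation*}
The right side increases with $y$ and equals $F_{c_1}-4\pi\nu$ at $y=Y_{c_1}$. Therefore $y\ge Y_{c_1}$, which proves Eq.~\eqref{eq:slopes}.

The comparison landscapes $q-F_c$ can be solved by hand. In terms of $\sigma=F_c'$ and $x=cY_c$, which increases with $q$, Eq.~\eqref{eq:Y} reads $x(\sigma-x)^2=2\pi\nu c_1c\,\sigma$ with $0<x<\sigma$. So $q-F_c$ rises exactly when $x$ lies between the two roots $x_\pm\in(0,1)$ of
\begin{equation}
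x(1-x)^2=2\pi\nu c_1c .
\end{equation}
The left side has the maximum $4/27$ on this interval. With Eq.~\eqref{eq:slopes} we obtain
\begin{equation}\label{eq:bracket}
\frac{2}{27\pi c_1c_2}\le\nu^{\ast}\le\frac{2}{27\pi c_1^2}.
\end{equation}
This means $0.0483\le\nu^{\ast}\le0.0544$ and establishes Eq.~\eqref{eq:main}. The only numerical input is the Pekar energy. Without it, a Gaussian orbital and Eq.~\eqref{eq:pr} give $2/\sqrt{3\pi}\le c_1\le c_2$, and still $0.043\le\nu^{\ast}\le1/18$.

The same comparison gives the height of the barrier. At $\sigma=1$ one has $q-F_c=-4\pi\nu+x^2(2x-1)/c^2$. Integrating Eq.~\eqref{eq:slopes} yields
\begin{equation}
\Delta_{c_2}\le\Delta U\le\Delta_{c_1},\qquad
\Delta_c=\frac{x^2(2x-1)}{c^2}\bigg|_{x_-}^{x_+},
\end{equation}
where $\Delta_c=0$ if there are no roots. For $\nu\to0$ the barrier lies between $1.82$ and $2.31$ in units of $M/(2m^2a^2)$.

Finally we consider the polaron energy $E_p=\min_{q\le q_b}U(q)\le-4\pi\nu$. At an interior minimum, rescaling the amplitude of $\phi$ cannot lower the energy, so $q=p+r=2y^2$. Jensen's inequality in Eq.~\eqref{eq:pr} then gives
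\begin{equation*}
E_p+4\pi\nu=\frac{r-p}{2}\ge\frac{p^2}{8\pi\nu}-\frac p2\ge-\frac{\pi\nu}{2}.
\end{equation*}
Since $-4\pi\nu$ is the mean-field energy $gn_0$, in physical units
\begin{equation}\label{eq:eighth}
1\le\frac{E_p}{gn_0}\le\frac98
\end{equation}
all the way to the instability. The Gaussian-state energies of Ref.~\cite{ccs1} were reported to stay within $10\%$ of mean-field theory despite strong correlations. Equation~\eqref{eq:eighth} shows that in our limit such a small shift is unavoidable.

\emph{Role of interboson repulsion.-} Equations~\eqref{eq:lower}, \eqref{eq:upper}, and \eqref{eq:life} hold for every $\beta\ge0$. As $\beta\to0$, $F$ increases to its value in the ideal BEC, because compactly supported deformations are dense. The convergence is uniform on $[0,8/c_1^2]$ by Dini's theorem. Hence $\Delta U$ tends to a positive limit for $\nu<\nu^{\ast}$ and to zero for $\nu>\nu^{\ast}$.

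At fixed $\beta>0$, however, the barrier never closes completely. The cost now controls $\|\mathrm{Re}\,\phi\|_2$, so that
\begin{equation*}
p\le\sqrt{\pi q/\beta}\,\|\psi\|_4^2\le\sqrt{\pi q/\beta}\,(y^2/S)^{3/4},
\end{equation*}
with the Sobolev constant $S=3(\pi/2)^{4/3}$. Maximizing over $y$ gives $2p-y^2/2\le8q^2/(\pi\beta)^2$ and $r-y^2/2\le c_2^2q^2/2$. Thus $U$ rises linearly at small $q$, and for every $\nu$
\begin{equation}\label{eq:residual}
\Delta U\ge\frac{\pi^2\beta^2}{32+2\pi^2c_2^2\beta^2}.
\end{equation}
This residual barrier protects a delocalized, weakly dressed impurity. It is the counterpart of the self-trapping barrier for electrons coupled to acoustic phonons \cite{toyozawa}. In the limit \eqref{eq:limit}, a vanishing barrier therefore requires $a_B/|a|\to0$.

\emph{Experimental observation.-} Equation~\eqref{eq:main} suggests measuring the onset of impurity loss as a function of density, following the protocol of Ref.~\cite{ccs1}, in a BEC with $a_B$ tuned close to zero. At high density the onset should approach an $n_0^{-1/3}$ law that depends on the species only through the mass ratio.

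For $^6$Li in $^{133}$Cs the formula gives $|a^{\ast}|\approx0.047\,n_0^{-1/3}$, or about $190$ Bohr radii at $n_0=10^{14}\,\mathrm{cm}^{-3}$. This number is an extrapolation. The condition $|a^{\ast}|\Lambda<1$ requires $n_0^{-1/3}\Lambda\lesssim20$, which is denser than typical condensates, and we have not quantified the corrections at finite mass ratio.

\emph{Conclusion.-} We have shown that the metastability of a light Bose polaron and its density-dependent breakdown hold beyond variational approximations. In the limit \eqref{eq:limit} we obtained the exact energy landscape and an exponential bound on the decay into clusters. For an ideal BEC we also obtained a universal critical scattering length.

Several questions remain open. The crossover to $a^{\ast}\to a_-$ at low density lies outside our limit. Beyond $a^{\ast}$ we have shown that the limiting landscape runs downhill, but not how fast the collapse proceeds. As in Ref.~\cite{ccs1}, the Hamiltonian omits deeply bound molecules and interactions between Bogoliubov excitations. Including the latter in the lower bound would allow a test of the phase diagram of Ref.~\cite{ccs3}.

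\emph{Appendix A: Operator estimates.-} Let $A[\chi]=\sqrt\epsilon\int_{\bm k}\chi_{\bm k}b_{\bm k}$. With $\langle\cdot\rangle=\langle\Psi|\cdot|\Psi\rangle$ we have
\begin{align}
\|A[\chi]\Psi\|^2&\le\langle Q\rangle\int_{\bm k}\frac{|\chi_{\bm k}|^2}{f_k},\label{eq:A1}\\
\|A[\chi]\Psi\|^2&\le\langle Q(1+\bm P^2)\rangle\sup_{\bm k'}\int_{\bm k}\frac{|\chi_{\bm k}|^2/f_k}{1+(\bm k+\bm k')^2},\label{eq:A2}\\
\|A[\chi]^\dagger\Psi\|^2&=\|A[\chi]\Psi\|^2+\epsilon\|\Psi\|^2\int_{\bm k}|\chi_{\bm k}|^2 .\label{eq:A3}
\end{align}
The first line is the Cauchy-Schwarz inequality and the third is the commutation relation. For the second, insert
\begin{equation*}
b_{\bm k}=[1+(\bm P+\bm k)^2]^{-1/2}\,b_{\bm k}\,(1+\bm P^2)^{1/2}
\end{equation*}
into $\langle\Phi|A[\chi]\Psi\rangle$. Let the first factor act on $\Phi$, and apply the Cauchy-Schwarz inequality with weight $f_k$.

Call $X=A[\chi]+A[\chi']^\dagger$ \emph{dominated} if $|\chi|\le u$ and $|\chi'|\le v$. An example is $B-\sqrt\nu$. We have $u_k^2+v_k^2\le\omega_k/k^2$, and $u_k^2+v_k^2\to1$ at large $k$. For large $\lambda$, therefore,
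\begin{equation}\label{eq:weight}
\frac{u_k^2+v_k^2}{f_k}\le\frac1{k^2}+\frac2{D\lambda},\qquad\int_{\bm k}v_k^2\le C .
\end{equation}
Split a dominated $X$ into parts $X_<$ and $X_>$ with momenta below and above a fixed $k_1$. For normalized states with $Q\le\bar q$ and large $\lambda$,
\begin{equation}\label{eq:split}
\begin{aligned}
\|X_<\Psi\|^2&\le C(k_1+\epsilon),\\
\|X_>\Psi\|^2&\le C\big(k_1^{-1/2}+D^{-1}+\epsilon\big)\langle1+\bm P^2\rangle,
\end{aligned}
\end{equation}
where $C$ depends only on $\bar q$, $\nu$, and $\beta$. The first line uses Eqs.~\eqref{eq:A1} and \eqref{eq:A3}. The second uses Eqs.~\eqref{eq:A2} and \eqref{eq:A3}. There the term $k^{-2}$ contributes at most $Ck_1^{-1/2}$ by the Cauchy-Schwarz inequality, and $\int_{\bm k}[1+(\bm k+\bm k')^2]^{-1}\le\lambda/(2\pi^2)$.

The second line controls all short-distance correlations uniformly in the cutoff. Taking $k_1$ and $D$ large, we obtain on $Q\le\bar q$
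\begin{equation}\label{eq:apriori}
4\pi\|B\Psi\|^2\le\tfrac12\langle\bm P^2\rangle+C .
\end{equation}

\emph{Appendix B: Lower bound.-} We adapt the localization and block-mode method of Lieb and Thomas \cite{liebthomas} to a quadratic coupling and a constraint on $Q$. Since $H\ge Q+T$ with $T=\bm P^2-4\pi B^\dagger B$, it suffices to show that $T\ge-F(Q)-\eta$ on $Q\le\bar q$.

We prove this in the laboratory frame, where $\bm P^2=-\nabla_{\bm R}^2$ acts on the impurity and
\begin{equation*}
B=\sqrt\nu+A[ue^{i\bm k\cdot\bm R}]-A[ve^{i\bm k\cdot\bm R}]^\dagger .
\end{equation*}
The estimates of Appendix A hold at every total momentum, and hence in this frame. The final inequality passes to zero total momentum by applying it to narrow wave packets.

(i) Let $j$ be a smooth, real, normalized function supported in a ball of radius $L$, with $\|\nabla j\|_2^2=C/L^2$. The states $\Psi_{\bm R_0}=j(\bm R-\bm R_0)\Psi$ still have $Q\le\bar q$, and
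\begin{equation*}
\langle T+F(Q)\rangle_\Psi=\int d^3R_0\,\langle T+F(Q)\rangle_{\Psi_{\bm R_0}}-\frac{C}{L^2}.
\end{equation*}
We fix $L$ with $C/L^2\le\eta/3$. By translation invariance we may then assume $|\bm R|\le L$.

(ii) Divide the shell $k_0<k<k_1$ into finitely many small cells. Define $B_0$ by dropping all momenta outside the shell from $B$, and replacing $u_ke^{i\bm k\cdot\bm R}$ and $v_ke^{i\bm k\cdot\bm R}$ by their cell averages. Then $B_0$ contains one oscillator per cell. For any $0<\delta<1$ we can arrange that
\begin{equation*}
\|(B-B_0)\Psi\|^2\le\delta^2\langle1+\bm P^2\rangle .
\end{equation*}
The dropped parts are small by Eq.~\eqref{eq:split} if $k_0$ is small and $k_1$ and $D$ are large. The averaging error is small for fine cells, by Eqs.~\eqref{eq:A1} and \eqref{eq:A3} applied at each $|\bm R|\le L$.

Let $T_0=\bm P^2-4\pi B_0^\dagger B_0$. Equation~\eqref{eq:apriori} now gives $T\ge T_0-C\delta(1+\bm P^2)$ as well as $1+\bm P^2\le2T+C$. Together these imply
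\begin{equation}\label{eq:TT0}
(1+2C\delta)\,T\ge T_0-C'\delta .
\end{equation}

(iii) Let $|z\rangle$ be the coherent state with $\sqrt\epsilon\,b_{\bm k}|z\rangle=z_{\bm k}|z\rangle$. It describes the deformation
\begin{equation}\label{eq:phiz}
\phi_z(\bm R)=\int_{\bm k}\big(u_kz_{\bm k}e^{i\bm k\cdot\bm R}-v_kz^{\ast}_{\bm k}e^{-i\bm k\cdot\bm R}\big).
\end{equation}
With $Z=\int_{\bm k}z_{\bm k}e^{i\bm k\cdot\bm R}$ we have $\mathrm{Re}\,\phi_z=W\,\mathrm{Re}\,Z$ and $\mathrm{Im}\,\phi_z=W^{-1}\mathrm{Im}\,Z$, where $W$ acts in momentum space. It follows that $q[\phi_z]=\int_{\bm k}\omega_k|z_{\bm k}|^2$.

For the cell oscillators $z$ is constant on each cell, and $\int d\mu(z)\,|z\rangle\langle z|=1$. Antinormal ordering of $B_0^\dagger B_0$ only adds a nonnegative commutator. Therefore
\begin{align}
T_0&\ge\int d\mu(z)\,\big[\bm P^2-4\pi|\sqrt\nu+\phi_z(\bm R)|^2\big]\,|z\rangle\langle z|\nonumber\\
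&\ge-\int d\mu(z)\,F(q[\phi_z])\,|z\rangle\langle z| .\label{eq:husimi}
\end{align}

(iv) The last integral is diagonal in the occupations $N_i$ of the cell oscillators. Let $\bar\omega_i$ and $\omega_i$ be the mean and the minimum of $\omega_k$ on cell $i$. We take the cells so fine that $\bar\omega_i\le(1+\delta)\omega_i$, and set $Q_0=\epsilon\sum_i\omega_iN_i$.

The eigenvalue of the integral is the average of $F(\epsilon\sum_i\bar\omega_i\Gamma_i)$ over independent gamma variables $\Gamma_i$, each with mean and variance $N_i+1$. For $Q_0\le\bar q$, the argument of $F$ has mean at most $(1+\delta)Q_0+O(\epsilon)$ and variance $O(\epsilon)$. Since $F$ is continuous, nondecreasing, and at most quadratic, the eigenvalue is at most $F(Q_0)+\eta/3$ for small $\delta$ and $\epsilon$.

To compare $Q_0$ with $Q$, define $\tilde Q$ as in Eq.~\eqref{eq:Q}, with $f_k$ replaced by $\omega_i$ on cell $i$ and by zero outside the shell. It commutes with both $Q_0$ and $Q$, and $Q_0\le\tilde Q\le Q$. A state with $Q\le\bar q$ thus also has $Q_0\le\bar q$, and
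\begin{equation*}
\langle F(Q_0)\rangle\le\langle F(\tilde Q)\rangle\le\langle F(Q)\rangle .
\end{equation*}
Since $F\ge0$, Eqs.~\eqref{eq:TT0} and \eqref{eq:husimi} with $C'\delta\le\eta/3$ prove Eq.~\eqref{eq:lower}.

\emph{Appendix C: Upper bound.-} Take a nearly optimal pair $(\psi,\phi)$ in Eq.~\eqref{eq:F}. Symmetric decreasing rearrangement of $|\psi|$, $|\mathrm{Re}\,\phi|$, and $|\mathrm{Im}\,\phi|$ does not lower the functional or raise the cost \cite{liebloss}. By approximation we may thus assume that $\psi$ is smooth with compact support and that $\phi=\phi_z$, where $z$ is radial, bounded, compactly supported, and has cost $q$.

In the impurity frame we use the Pekar state projected onto zero total momentum, a standard construction (see, e.g., Ref.~\cite{mitrouskas}):
\begin{equation}
\Psi[\psi]=\int d^3R\,\psi(\bm R)\,e^{i\bm P\cdot\bm R}|z\rangle .
\end{equation}
Two displaced coherent states have the overlap $\mathcal O(\bm R-\bm R')$, with
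\begin{equation*}
\mathcal O(\bm R)=\exp\Big[-\frac1\epsilon\int_{\bm k}|z_{\bm k}|^2(1-\cos\bm k\cdot\bm R)\Big].
\end{equation*}
This function is positive and, once normalized on a bounded region, tends to a delta function. The matrix element of a normally ordered polynomial is $\mathcal O(\bm R-\bm R')$ times a continuous function that takes the classical value at $\bm R=\bm R'$. Moreover $\bm P\,\Psi[\psi]=\Psi[i\nabla\psi]$. After normalization we therefore find
\begin{gather*}
\langle K\rangle\to q,\qquad\langle K^2\rangle\to q^2,\qquad\langle\bm P^2\rangle\to\|\nabla\psi\|_2^2,\\
\langle:\!B^\dagger B\!:\rangle\to\int\psi^2|\sqrt\nu+\phi|^2 .
\end{gather*}

For large $\lambda$, $Q=K$ on this state. Its component $\Psi'$ outside the window around $q$ thus obeys $\langle\Psi'|1+Q|\Psi'\rangle\to0$. Removing $\Psi'$ does not increase $\langle K+\bm P^2\rangle$. Also $\|B\Psi'\|\to0$ by Eqs.~\eqref{eq:A1} and \eqref{eq:A3}, because only modes in the support of $z$ are occupied. This proves Eq.~\eqref{eq:upper}.

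\emph{Appendix D: Lifetime.-} We use exponential weights in the manner of Combes and Thomas \cite{combes}. For rigorous work on metastability in other many-body settings, see Ref.~\cite{yin}.

Choose $q_a<q_b$ and $d>0$ with $U\ge E+3d$ on $[q_a,q_b]$. Let $\Pi_b$ project onto $q_a<Q\le q_b$, and let $H_b=\Pi_bH\Pi_b$ on its range. Equation~\eqref{eq:lower} with $\eta=d$ gives $H_b\ge E+2d$. With Eq.~\eqref{eq:apriori}, this implies $1+\bm P^2\le C(H_b-E)$ on the same subspace.

Only $V=-4\pi:\!B^\dagger B\!:$ changes $Q$, and by at most $2h$. Equations~\eqref{eq:A1}, \eqref{eq:A3}, and \eqref{eq:weight} bound $B$ and $B^\dagger$ by $C\lambda$ at bounded $Q$. Hence $\|V\Pi\|\le C\lambda^2$.

Let $J=\exp[\theta(Q-q_a)/h]$ with $0<\theta\le1$. Conjugation by $J$ multiplies $b_{\bm k}$ by $e^{-\theta\epsilon f_k/h}$ and $b_{\bm k}^\dagger$ by the inverse, where $\epsilon f_k\le h$. So $J^{\pm1}BJ^{\mp1}-B$ is $2\theta$ times a dominated operator. On the range of $\Pi_b$, Eq.~\eqref{eq:split} then gives
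\begin{equation*}
|\langle JVJ^{-1}-V\rangle|\le C\theta\langle1+\bm P^2\rangle\le C'\theta\langle H_b-E\rangle .
\end{equation*}
We fix $\theta$ with $C'\theta\le1/2$. Then $\tilde H_b=JH_bJ^{-1}$ has real part at least $E+d$, and $\|e^{-\tau\tilde H_b}\|\le e^{-\tau(E+d)}$ for $\tau\ge0$.

Let $\Sigma$ project onto the polaron states, and put $\Xi=J\Pi_b\Sigma$. Since $\Sigma$ commutes with $H_w$,
\begin{equation*}
\tilde H_b\,\Xi-\Xi H_w=-J\Pi_bV(\Pi-\Pi_b)\Sigma\equiv\Omega .
\end{equation*}
The range of $\Omega$ lies within $2h$ of $Q=q_a$, so $\|\Omega\|\le C\lambda^2$. Integrating the derivative of $e^{-\tau\tilde H_b}\,\Xi\,e^{\tau H_w}\Sigma$ gives
\begin{equation*}
\Xi=\int_0^\infty d\tau\,e^{-\tau\tilde H_b}\,\Omega\,e^{\tau H_w}\Sigma,\qquad\|\Xi\|\le\frac{C\lambda^2}{d}.
\end{equation*}

Only the layer $q_b-2h<Q\le q_b$ couples to the outside of the well. There $J^{-1}\le Ce^{-\theta(q_b-q_a)/h}$, so
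\begin{equation*}
\|(H-H_w)\Sigma\|\le C\lambda^4e^{-\theta(q_b-q_a)/h}.
\end{equation*}
Duhamel's formula bounds $\|(e^{-iHt}-e^{-iH_wt})\Sigma\|$ by $|t|$ times this quantity, for any self-adjoint realization of $H$. The evolution under $H_w$ stays in the well, and $h\le2D|a|\Lambda$. This proves Eq.~\eqref{eq:life} with $\kappa=\theta(q_b-q_a)/(2D)$.

\emph{Appendix E: The constant $c_2$.-} We use two sharp inequalities in three dimensions \cite{liebloss,beckner}. The Sobolev inequality states that $S\|\phi\|_6^2\le\|\nabla\phi\|_2^2$. The Hausdorff-Young inequality states that $\|\psi\|_3^2\le\frac34\|\hat\psi\|_{3/2}^2$, with the measure $d^3k/(2\pi)^3$ on all of momentum space. H\"older's inequality then gives
\begin{align*}
\|\psi\|_3^2&\le\frac34\Big[\int\!\frac{d^3k}{(2\pi)^3}\frac1{(y^2+k^2)^3}\Big]^{1/3}\big\|\sqrt{y^2+k^2}\,\hat\psi\big\|_2^2\\
&=\frac{3y}{2(32\pi)^{1/3}} .
\end{align*}
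Consequently $r\le4\pi\|\psi\|_3^2\|\phi\|_6^2\le(2/\pi)^{2/3}qy$.

\end{document}
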